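\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathtools}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand\RR{\mathbb{R}}
\newcommand\cP{\mathcal{P}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title[Decay of Schr\"odinger maps by vector fields]
{A short proof of optimal decay and pointwise asymptotics for two dimensional Schr\"odinger maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schr\"odinger maps into the sphere model the precession of spins in a ferromagnet. Li, Sun, and Zhao recently showed that in two dimensions a small localized perturbation of a constant state, with gradient in $H^{0^+}$, decays like $t^{-1}$ together with its gradient and is uniformly approximated by a free Schr\"odinger wave. Their argument uses the caloric gauge and the method of spacetime resonance. We give a short proof in physical space. It rests on one identity: because the differential fields of the map are covariantly curl free, the commutator of the covariant Schr\"odinger operator with the covariant Galilean field $J=x+2itD$ is a local cubic expression containing a single $J$ and no further derivative, weight, or power of $t$. The weighted estimates then close by Gronwall's inequality, as they do for the cubic Schr\"odinger equation. The proof also improves the error in the asymptotic formula from $t^{-2+}$ to the sharp order $t^{-2}$.
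\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:1}

This paper concerns the large time behavior of solutions of
\begin{equation}\label{eSM}
\left\{
\begin{aligned}
&\partial_t\phi=\phi\times\Delta\phi, &&(t,x)\in\RR\times\RR^2,\\
&\phi(0,x)=\phi_0(x), &&x\in\RR^2,
\end{aligned}
\right.
\end{equation}
with values in $\mathbb S^2\subset\RR^3$. In the continuum Heisenberg model of a ferromagnet, $\phi$ is the direction of the magnetization, which precesses around the exchange field $\Delta\phi$. Geometrically, $\partial_t\phi$ is the tension field of $\phi$ rotated by the complex structure of the sphere, and solutions are called Schr\"odinger maps.

Given $Q\in\mathbb S^2$, the norms $\|\phi(t)-Q\|_{L_x^2}$ and $\|\nabla\phi(t)\|_{L_x^2}$ do not depend on time. The second one is also unchanged by the parabolic rescaling that preserves \eqref{eSM}, which makes the problem energy critical.

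To first order, a small disturbance of the uniform state $Q$ solves the free Schr\"odinger equation in $T_Q\mathbb S^2$. If the disturbance is localized, one therefore expects its amplitude to fall off like $t^{-1}$ and its shape to approach that of a free wave. This was established by Li, Sun, and Zhao \cite{LSZ} at a regularity just above that of the energy. Our purpose is to show that their theorem follows from a short vector field argument.

\subsection{Historical background}

Smooth local solutions of \eqref{eSM} were constructed by Sulem, Sulem, and Bardos \cite{SSB}; see also McGahagan \cite{M}. Chang, Shatah, and Uhlenbeck \cite{CSU} expressed the derivatives of the map in a moving frame and obtained a covariant Schr\"odinger system for them. For small data in two dimensions, local well-posedness in $H^s$ is due to Ionescu and Kenig \cite{IK} for $s>\frac32$ and to Bejenaru \cite{B} for $s>1$. Global well-posedness at small energy was proved by Bejenaru, Ionescu, Kenig, and Tataru \cite{BIKT}. Li \cite{L2023} extended it to K\"ahler targets and obtained scattering in the energy space. These results give no rate of decay.

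Such rates are classically derived from vector fields, following Klainerman \cite{K}. For Schr\"odinger equations the relevant field is $x+2it\nabla$; see for instance \cite{HN}. Although \eqref{eSM} is not Galilean invariant, this field has been used, together with scaling, by Li \cite{L1D} in one dimension and by Huang and Zhao \cite{HZ} for a related flow in three dimensions. In \cite{LSZ} it is applied to the differential fields in the caloric gauge. The field does not commute well with the connection coefficients, which are nonlocal. Most of that paper is devoted to estimating them along the harmonic map heat flow and to a resonance analysis of the resulting multilinear terms.

The work closest to ours in method is that of Oh and Pusateri \cite{OP} on the Chern--Simons--Schr\"odinger system. They commute the equation with the \emph{covariant} Galilean field, so that only the curvature of the connection appears. We take this idea from them, together with the product rule and the interpolation inequality of Section~\ref{sec:tools}. In their problem the commutator retains a factor $t$, the weighted bounds grow logarithmically, and a separate Fourier argument is needed for sharp decay. The new observation here is that for Schr\"odinger maps this factor can be removed by an exact identity.

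\subsection{Main results}

Fix $Q\in\mathbb S^2$ and a unit vector $v_\infty\perp Q$, and put $w_\infty=Q\times v_\infty$. We identify $\mathbb C$ with $T_Q\mathbb S^2$ through
\[
\iota(h)=v_\infty\Re h+w_\infty\Im h .
\]
The following is Theorem~1.1 of \cite{LSZ}, with a stronger remainder in \eqref{easym}.

\begin{theorem}\label{thm:main}
Let $0<\epsilon<1$, and let $\epsilon_0>0$ be small enough in terms of $\epsilon$. For every $\phi_0:\RR^2\to\mathbb S^2$ with
\begin{equation}\label{ini}
\|\nabla\phi_0\|_{H^\epsilon}+\|\langle x\rangle^2\langle\nabla\rangle(\phi_0-Q)\|_{L_x^2}\leq\epsilon_0
\end{equation}
one can find $g_+:\RR^2\to\mathbb C$ with
\begin{equation}\label{estate}
\|g_+\|_{H^{1+\epsilon}}+\|\langle x\rangle^2g_+\|_{L_x^2}\lesssim\epsilon_0
\end{equation}
for which the statements below are true.
\begin{enumerate}
\item \textit{Global existence, uniform bounds, and scattering.} In the class of \cite{BIKT} there is exactly one global solution $\phi$ of \eqref{eSM}. It satisfies $\phi-Q\in C(\RR;H^{1+\epsilon})$ and
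\begin{align}
\sup_{t\in\RR}\|\phi(t)-Q\|_{H^{1+\epsilon}}&\lesssim\|\phi_0-Q\|_{H^{1+\epsilon}},\label{esob}\\
\bigl\|\phi(t)-Q-\iota(e^{it\Delta}g_+)\bigr\|_{H^\epsilon}&\lesssim\epsilon_0^2t^{-1},\qquad t\geq1.\label{escat}
\end{align}
\item \textit{Optimal decay.}
\begin{equation}\label{edecay}
\|\nabla\phi(t)\|_{L_x^\infty}+\|\phi(t)-Q\|_{L_x^\infty}\lesssim\epsilon_0t^{-1},\qquad t\geq1.
\end{equation}
\item \textit{Pointwise asymptotics.}
\begin{equation}\label{easym}
\bigl\|\phi(t)-Q-\iota(e^{it\Delta}g_+)\bigr\|_{L_x^\infty}\lesssim\epsilon_0^2t^{-2},\qquad t\geq1.
\end{equation}
\end{enumerate}
\end{theorem}

The refinements in \cite[Corollary~1.2]{LSZ} follow as well.

\begin{corollary}\label{cor:main}
In the setting of Theorem~\ref{thm:main}, write
\[
G=e^{it\Delta}g_+,\qquad G_0(t,x)=\frac{e^{\frac{i|x|^2}{4t}}}{2it}\,\widehat g_+\Bigl(\frac{x}{2t}\Bigr).
\]
Then for $t\geq1$, with all errors measured in $L_x^\infty$,
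\begin{align}
\phi&=Q+\iota(G)-\tfrac12|G|^2Q+O(\epsilon_0^3t^{-2}), & Q\cdot\phi&=1-\tfrac12|G|^2+O(\epsilon_0^4t^{-3}),\label{ecor1}\\
\phi&=Q+\iota(G_0)+O(\epsilon_0t^{-\frac32}), & Q\cdot\phi&=1-\tfrac12|G_0|^2+O(\epsilon_0^2t^{-\frac52}).\label{ecor2}
\end{align}
\end{corollary}

\begin{remark}[Sharpness of the remainder]
Under \eqref{ini}, the bound in \cite{LSZ} for the left side of \eqref{easym} is $\epsilon_0^2t^{-2+\frac\beta2}$ with $0<\beta<\epsilon$. The rate $t^{-2}$ is announced there for data with one more derivative. This rate cannot be improved. Indeed, the normal component of the remainder is $Q\cdot\phi-1$, and \eqref{ecor2} gives $t^2\|Q\cdot\phi(t)-1\|_{L_x^\infty}\to\frac18\|\widehat g_+\|_{L^\infty}^2$. The limit is positive unless $\phi_0=Q$, since $\|g_+\|_{L^2}=\|\phi_0-Q\|_{L^2}$ by \eqref{escat} and conservation of mass.
\end{remark}

\begin{remark}[Quoted results]
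Apart from textbook inequalities, we quote two well-posedness theorems. The first is from \cite{BIKT}; it defines the solution and gives \eqref{esob}, exactly as in \cite{LSZ}. The second is the local theorem of \cite{B}. It is used only to bound $\nabla\phi$ in $L_t^2L_x^\infty$ for $0\le t\le1$, a bound that \cite[Appendix~B]{LSZ} derives instead from the linear estimates of \cite{BIKT}. Neither theorem involves spatial weights or decay in time. No result of \cite{LSZ} is used.
\end{remark}

\subsection{Outline of the proof}

The argument has three steps.

\smallskip
\noindent\underline{\textit{1. The covariant commutator.}}

Let $\psi_1,\psi_2$ be the derivatives of $\phi$ and $\kappa$ the rotation field $Q\times\phi$, all written in a moving frame. Let $D$ be the covariant derivative, $F$ its curvature, and
\[
\cP=iD_t+D_lD_l,\qquad J_j=x_j+2itD_j .
\]
Each of the three fields solves an equation $\cP u=\text{cubic}$. The commutator $[\cP,J_j]$ contains $tF_{lj}D_l$, which appears to lose a derivative and a power of $t$. After substituting $2itD_l=J_l-x_l$, the only dangerous coefficient is $x_lF_{lj}$. Now $F_{lj}=\Im(\psi_l\overline{\psi_j})$, and $D_l\psi_j=D_j\psi_l$ implies $x_l\psi_j-x_j\psi_l=J_l\psi_j-J_j\psi_l$. Hence
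\begin{equation}\label{ekey}
x_lF_{lj}=\Im\bigl(\psi_l\,\overline{(x_l\psi_j-x_j\psi_l)}\bigr)=\Im\bigl(\psi_l\,\overline{(J_l\psi_j-J_j\psi_l)}\bigr).
\end{equation}
Thus the weight $x$ is converted into the vector field itself.

\smallskip
\noindent\underline{\textit{2. The weighted energy estimate.}}

Let $\Psi=(\psi_1,\psi_2,\kappa)$, and let $M(t)$ be the sum of the $L^2$ norms of $\Psi$, $J\Psi$, and $J^2\Psi$. The first step and a Klainerman--Sobolev inequality give
\[
M'\lesssim\|\Psi\|_{L_x^\infty}^2M,\qquad \|\Psi\|_{L_x^\infty}\lesssim t^{-1}M .
\]
Since $\|\Psi\|_{L_x^\infty}^2$ is integrable on $[0,1]$ by the local theory, $M$ stays small forever. This already proves \eqref{edecay}. Both inequalities are gauge invariant, so the choice of frame plays no role in them.

\smallskip
\noindent\underline{\textit{3. Returning to the map.}}

As in \cite[Section~9]{LSZ}, we construct $g_+$ from the Duhamel formula for the stereographic coordinate. No further energy estimate is needed here. The coordinate and the nonlinearity of its equation are power series in $\Psi$ and $\overline\Psi$, so their weighted norms are already controlled by $M$.

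\subsection{Organization of the paper}

Section~\ref{sec:2} sets up the covariant equations and states the main weighted bound, which is proved in Section~\ref{sec:3}. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are deduced in Section~\ref{sec:4}. The short time estimates are in Appendix~\ref{app:A}.

\subsection{Notation}

Implicit constants may depend on $\epsilon$, and $\|\cdot\|_p$ is the norm of $L^p(\RR^2)$. The indices $j,l$ take the values $1,2$. A repeated $l$ is summed, and a repeated $j$ is not. For a word $\alpha=(j_1,\dots,j_k)$ we put $|\alpha|=k$ and $J^\alpha=J_{j_1}\cdots J_{j_k}$, the empty word giving the identity. The order of the factors is never changed. The Fourier transform is $\widehat h(\xi)=\frac1{2\pi}\int e^{-ix\cdot\xi}h(x)\,\mathrm dx$, and $\mathcal S$ is the Schwartz class.

\section{Gauge formulation and bootstrap estimates}\label{sec:2}

We first reduce matters to smooth solutions and derive the covariant equations. We then collect the inequalities for $J$ and state the main proposition.

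\subsection{Regular solutions}\label{sec:regular}

We use the small data theory in the following form.

\begin{theorem}[{\cite[Theorems~1.1 and~1.2]{BIKT}}]\label{thm:BIKT}
There is $\delta_0>0$ with the following property. If $\phi_0:\RR^2\to\mathbb S^2$, $\phi_0-Q\in H^\infty$, and $\|\nabla\phi_0\|_2\le\delta_0$, then \eqref{eSM} has a unique solution with $\phi-Q\in C(\RR;H^\infty)$, and this solution satisfies \eqref{esob}. The solution map extends continuously, in the $H^{1+\epsilon}$ topology, to all data with $\phi_0-Q\in H^{1+\epsilon}$ and $\|\nabla\phi_0\|_2\le\delta_0$, and the extension takes values in $Q+C(\RR;H^{1+\epsilon})$.
\end{theorem}

The solution in Theorem~\ref{thm:main} is the one given by this extension, and it inherits \eqref{esob} by continuity. By \eqref{ini}, \eqref{esob}, and Sobolev embedding, $\|\phi(t)-Q\|_\infty\lesssim\epsilon_0$ for all $t$. We may therefore use the stereographic coordinate
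\[
z=\frac{(v_\infty+iw_\infty)\cdot\phi}{1+Q\cdot\phi},\qquad \rho:=1+Q\cdot\phi=\frac2{1+|z|^2}\in[1,2],
\]
in terms of which
\begin{equation}\label{einverse}
\phi=\Phi(z):=Q+\iota(2z)+R(z),\qquad R(z)=-\rho|z|^2\bigl(\iota(z)+Q\bigr).
\end{equation}
The metric of the sphere is $\rho^2|\mathrm dz|^2$, its Christoffel symbol is $-\rho\overline z$, and $\phi\times{}$ corresponds to multiplication by $i$. Hence every smooth function $z$ satisfies, with $\phi=\Phi(z)$,
\begin{equation}\label{echart}
\partial_t\phi-\phi\times\Delta\phi=\mathrm d\Phi(z)\bigl[\partial_tz-i\Delta z+iN(z)\bigr],\qquad N(z):=\rho\,\overline z\,\partial_lz\,\partial_lz,
\end{equation}
and \eqref{eSM} takes the familiar form
\begin{equation}\label{ez}
(i\partial_t+\Delta)z=N(z).
\end{equation}

Composition with a smooth function vanishing at the origin is locally Lipschitz on $H^{1+\epsilon}(\RR^2)$. Also, $\langle\nabla\rangle^{-1}$ and $\nabla\langle\nabla\rangle^{-1}$ are bounded on $\langle x\rangle^{-2}L^2$, because multiplication by their symbols preserves $H^2$. Thus \eqref{ini} gives, for $z_0=z(0)$,
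\begin{equation}\label{ezdata}
\|z_0\|_{H^{1+\epsilon}}+\|\langle x\rangle^2z_0\|_2+\|\langle x\rangle^2\nabla z_0\|_2\lesssim\epsilon_0 .
\end{equation}
In turn, \eqref{ezdata} and \eqref{esob} give
\begin{equation}\label{ezsob}
\sup_t\|z(t)\|_{H^{1+\epsilon}}\lesssim\epsilon_0 .
\end{equation}
We call a solution \emph{regular} if \eqref{ezdata} holds and $z_0\in C_c^\infty$. All solutions are regular until Section~\ref{sec:state}, where we pass to the limit.

\begin{proposition}[Local estimates]\label{prop:local}
A regular solution satisfies $z\in C^\infty([0,\infty);\mathcal S)$ and
\begin{equation}\label{elocal}
\int_0^1\|\nabla z(t)\|_\infty^2\,\mathrm dt\lesssim\epsilon_0^2 .
\end{equation}
\end{proposition}

This is proved in Appendix~\ref{app:A}. The first assertion is only qualitative. It justifies the integrations by parts below and makes all weighted norms finite and continuous in time.

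\subsection{Differential fields and the covariant equations}

We recall the formalism of \cite{CSU} and \cite[Section~2]{BIKT} in the frame attached to the coordinate $z$. For $m,n\in\{t,1,2\}$ set
\[
\psi_m=\rho\,\partial_mz,\qquad A_m=-\Im(\overline z\psi_m),\qquad D_m=\partial_m+iA_m,\qquad F_{mn}=\Im(\psi_m\overline{\psi_n}).
\]
Then $|\psi_m|=|\partial_m\phi|$. Since $\partial_m\rho=-\rho\Re(\overline z\psi_m)$, we have
\[
D_m(\rho u)=\rho\bigl(\partial_mu-\rho\overline z\,\partial_mz\,u\bigr)
\]
for every function $u$. Together with $\partial_m(\rho\overline z)=\frac12\rho^2(\partial_m\overline z-\overline z^2\partial_mz)$ and \eqref{ez}, this yields
\begin{equation}\label{estructure}
D_m\psi_n=D_n\psi_m,\qquad [D_m,D_n]=iF_{mn},\qquad \psi_t=iD_l\psi_l .
\end{equation}

If the solution depends smoothly on a parameter $h$, then the same computation gives \eqref{estructure} with $h$ as an additional index. Therefore
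\[
D_t\psi_h=D_h\psi_t=iD_hD_l\psi_l=iD_lD_l\psi_h-F_{hl}\psi_l .
\]
We apply this at $h=0$ to the translates $z(t,x+he_j)$ and to the rotations $e^{ih}z$. With
\[
\cP=iD_t+D_lD_l,\qquad \kappa=i\rho z,
\]
the conclusion is
\begin{equation}\label{elin}
\cP u=-i\Im(u\overline{\psi_l})\psi_l=\tfrac12\bigl(\psi_l\overline u\psi_l-u\overline{\psi_l}\psi_l\bigr)\qquad\text{for }u\in\{\psi_1,\psi_2,\kappa\}.
\end{equation}

Because $A_m$ is real, $\frac{\mathrm d}{\mathrm dt}\|u\|_2^2=2\Im\int\overline u\,\cP u\,\mathrm dx$ for every $u\in C^1([0,\infty);\mathcal S)$. This gives the energy inequality
\begin{equation}\label{echarge}
\|u(t)\|_2\le\|u(0)\|_2+\int_0^t\|\cP u(s)\|_2\,\mathrm ds .
\end{equation}

\subsection{Some analysis tools}\label{sec:tools}

At each time $t\ge0$, define
\[
J_j=x_j+2itD_j,\qquad \|u\|_X=\sum_{|\alpha|\le2}\|J^\alpha u\|_2 .
\]
The norm depends on $t$. The operator $J_j$ differs from $2it\partial_j$ by the real function $x_j-2tA_j$. Hence it is symmetric, and
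\begin{align}
2it\,\partial_j(u_1\overline{u_2})&=(J_ju_1)\overline{u_2}-u_1\overline{J_ju_2},\label{eprod2}\\
J_j(u_1\overline{u_2}u_3)&=(J_ju_1)\overline{u_2}u_3-u_1\overline{J_ju_2}\,u_3+u_1\overline{u_2}\,J_ju_3 .\label{eprod3}
\end{align}
The following inequalities are classical when $A=0$; compare \cite[Section~4]{OP}.

\begin{lemma}\label{lem:tools}
Let $u,u_1,u_2,u_3\in\mathcal S$, and let $|\alpha_1|+|\alpha_2|+|\alpha_3|\le2$. Then
\begin{equation}\label{etri}
\bigl\|J^{\alpha_1}u_1\,\overline{J^{\alpha_2}u_2}\,J^{\alpha_3}u_3\bigr\|_2\lesssim\sum_{\{a,b,c\}=\{1,2,3\}}\|u_a\|_\infty\|u_b\|_\infty\|u_c\|_X .
\end{equation}
If $t>0$, then also
\begin{align}
\|u\|_\infty&\lesssim t^{-1}\|u\|_X,\label{eKS}\\
\|u_1\overline{u_2}u_3\|_X&\lesssim t^{-2}\|u_1\|_X\|u_2\|_X\|u_3\|_X.\label{ealg}
\end{align}
The constants do not depend on $t$ or $A$.
\end{lemma}

\begin{proof}
By the symmetry of $J_j$ and \eqref{eprod3},
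\[
\|J_ju\|_4^4=\int u\,\overline{J_j(|J_ju|^2J_ju)}\,\mathrm dx\le3\|u\|_\infty\|J_ju\|_4^2\|J_jJ_ju\|_2,
\]
so that
\begin{equation}\label{eGN}
\|J_ju\|_4^2\lesssim\|u\|_\infty\|u\|_X .
\end{equation}
If at most one of the words in \eqref{etri} is nonempty, we place two undifferentiated factors in $L^\infty$. Otherwise two factors carry one $J$ each. We place them in $L^4$ and use \eqref{eGN} and the arithmetic-geometric mean inequality. This proves \eqref{etri}.

Taking $u_1=u_2=u$ in \eqref{eprod2} shows that $2t\bigl|\partial_j|u|\bigr|\le|J_ju|$ almost everywhere. The Gagliardo--Nirenberg inequality for $|u|$ and \eqref{eGN} now give
\[
\|u\|_\infty\lesssim\|u\|_2^{\frac13}\bigl\|\nabla|u|\bigr\|_4^{\frac23}\lesssim t^{-\frac23}\|u\|_X^{\frac23}\|u\|_\infty^{\frac13},
\]
which is \eqref{eKS}. Finally, \eqref{ealg} follows from \eqref{eprod3}, \eqref{etri}, and \eqref{eKS}.
\end{proof}

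We also need an elementary composition estimate. Let $H$ be a fixed smooth function vanishing to order $k\geq1$ at the origin, and let $U$ be vector valued with $\|U\|_\infty\le1$. Then
\begin{equation}\label{ecomp}
\|H(U)\|_{H^\epsilon}\lesssim\|U\|_\infty^{k-1}\|U\|_{H^\epsilon}.
\end{equation}
Indeed, $H$ has Lipschitz constant $O(r^{k-1})$ on the ball of radius $r\le1$, and
\[
\|U\|_{H^\epsilon}^2\simeq\|U\|_2^2+\iint\frac{|U(x)-U(y)|^2}{|x-y|^{2+2\epsilon}}\,\mathrm dx\,\mathrm dy .
\]

\subsection{The main bootstrap proposition}

Write $\Psi=(\psi_1,\psi_2,\kappa)$ and
\[
M(t)=\|\psi_1(t)\|_X+\|\psi_2(t)\|_X+\|\kappa(t)\|_X .
\]

\begin{proposition}[Uniform weighted bounds]\label{prop:main}
Every regular solution satisfies $M(t)\lesssim\epsilon_0$ for all $t\ge0$.
\end{proposition}

\section{Weighted energy estimate}\label{sec:3}

This section contains the proof of Proposition~\ref{prop:main}.

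\subsection{The commutator identity}

\begin{lemma}\label{lem:comm}
For $j=1,2$ and every smooth function $u$,
\begin{equation}\label{ecomm}
[\cP,J_j]u=2iF_{lj}J_lu+\Bigl(\psi_j\overline{J_l\psi_l}-\psi_l\overline{J_l\psi_j}+i\Im\bigl(\psi_l\overline{J_j\psi_l}\bigr)\Bigr)u .
\end{equation}
\end{lemma}

\begin{proof}
Since $[\cP,x_j]=2D_j$ and $[\cP,t]=i$, we have $[\cP,J_j]=2it[\cP,D_j]$. By \eqref{estructure},
\[
[\cP,D_j]=-F_{tj}+2iF_{lj}D_l+i(\partial_lF_{lj}).
\]
Substituting $2itD_l=J_l-x_l$, we get
\begin{equation}\label{ecomm1}
[\cP,J_j]=2iF_{lj}J_l-2ix_lF_{lj}-2itF_{tj}-2t(\partial_lF_{lj}).
\end{equation}
The equation $\psi_t=iD_l\psi_l$ can be written as $2t\psi_t=J_l\psi_l-x_l\psi_l$. Hence
\[
2tF_{tj}=\Im\bigl((J_l\psi_l)\overline{\psi_j}\bigr)-x_lF_{lj}.
\]
By \eqref{eprod2},
\[
2t\,\partial_lF_{lj}=-\Re\bigl((J_l\psi_l)\overline{\psi_j}-\psi_l\overline{J_l\psi_j}\bigr).
\]
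With these two identities, \eqref{ecomm1} becomes
\begin{equation}\label{ecomm2}
[\cP,J_j]=2iF_{lj}J_l+\psi_j\overline{J_l\psi_l}-\Re\bigl(\psi_l\overline{J_l\psi_j}\bigr)-ix_lF_{lj}.
\end{equation}
It remains to remove the weight from the last term. The relation $D_l\psi_j=D_j\psi_l$ gives $x_l\psi_j=x_j\psi_l+J_l\psi_j-J_j\psi_l$, and $\psi_l\overline{\psi_l}$ is real. Therefore, as stated in \eqref{ekey},
\[
x_lF_{lj}=\Im\bigl(\psi_l\,\overline{x_l\psi_j}\bigr)=\Im\bigl(\psi_l\overline{J_l\psi_j}\bigr)-\Im\bigl(\psi_l\overline{J_j\psi_l}\bigr).
\]
Inserting this into \eqref{ecomm2} proves \eqref{ecomm}.
\end{proof}

\subsection{The commuted equations}

\begin{lemma}\label{lem:cubic}
Let $u\in\{\psi_1,\psi_2,\kappa\}$, and let $\alpha$ be a word. Then $\cP J^\alpha u$ is a linear combination, with universal constant coefficients, of terms
\begin{equation}\label{ecubic}
J^{\alpha_1}u_1\,\overline{J^{\alpha_2}u_2}\,J^{\alpha_3}u_3,\qquad u_1,u_2,u_3\in\{\psi_1,\psi_2,\kappa\},\quad|\alpha_1|+|\alpha_2|+|\alpha_3|=|\alpha| .
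\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|\alpha|$. The case of the empty word is \eqref{elin}. For the inductive step, write
\[
\cP J_jJ^\alpha u=J_j\cP J^\alpha u+[\cP,J_j]J^\alpha u .
\]
The first term has the required form by \eqref{eprod3}. So does the second, by \eqref{ecomm}, once we expand
\[
2iF_{lj}=\psi_l\overline{\psi_j}-\psi_j\overline{\psi_l},\qquad 2i\Im\bigl(\psi_l\overline{J_j\psi_l}\bigr)=\psi_l\overline{J_j\psi_l}-(J_j\psi_l)\overline{\psi_l}.\qedhere
\]
\end{proof}

\subsection{Closing the bootstrap}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
At $t=0$ we have $J_j=x_j$. Since $|\psi_j|\le2|\partial_jz|$ and $|\kappa|\le2|z|$, the bound \eqref{ezdata} gives $M(0)\lesssim\epsilon_0$. We apply \eqref{echarge} to $J^\alpha u$ for $|\alpha|\le2$ and $u\in\{\psi_1,\psi_2,\kappa\}$. By Lemma~\ref{lem:cubic} and \eqref{etri},
\[
M(t)\le M(0)+C\int_0^t\|\Psi(s)\|_\infty^2M(s)\,\mathrm ds .
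\]
Gronwall's inequality yields
\begin{equation}\label{egronwall}
M(t)\lesssim\epsilon_0\exp\Bigl(C\int_0^t\|\Psi(s)\|_\infty^2\,\mathrm ds\Bigr).
\end{equation}

Suppose that $M\le1$ on $[0,T]$. We bound $\|\Psi(s)\|_\infty$ by \eqref{elocal} and \eqref{ezsob} for $s\le1$, and by \eqref{eKS} for $s\geq1$. This gives
\[
\int_0^T\|\Psi(s)\|_\infty^2\,\mathrm ds\lesssim\epsilon_0^2+\int_1^\infty s^{-2}\,\mathrm ds\lesssim1 .
\]
Then \eqref{egronwall} shows that $M\le C'\epsilon_0\le\frac12$ on $[0,T]$, with $C'$ independent of $T$. Since $M$ is continuous, the bound holds for all $t\geq0$.
\end{proof}

\section{Proofs of the main results}\label{sec:4}

Throughout this section $t\ge1$. We denote twice the profile of $z$ by
\[
g(t)=2e^{-it\Delta}z(t).
\]

\subsection{Decay and weighted bounds for the complex coordinate}

\begin{lemma}\label{lem:z}
For a regular solution,
\begin{equation}\label{ezX}
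\|z\|_X\lesssim\epsilon_0,\qquad\|N(z)\|_X\lesssim\epsilon_0^3t^{-2}.
\end{equation}
Moreover, every $u\in\mathcal S$ satisfies
\begin{equation}\label{eflat}
\|\langle x\rangle^2e^{-it\Delta}u\|_2\lesssim\|u\|_X .
\end{equation}
\end{lemma}

\begin{proof}
The projection of $\phi$ onto $T_Q\mathbb S^2$ has length $|\kappa|$, so $\rho=1+\sqrt{1-|\kappa|^2}$. Thus $\rho^{-1}=\sum_{n\geq0}c_n|\kappa|^{2n}$, where the power series $\sum c_nr^n$ has radius of convergence $1$. By \eqref{ealg} and Proposition~\ref{prop:main}, multiplication by $|\kappa|^2$ has norm $O(\epsilon_0^2)$ on $X$. Summing the series, we find $\|\rho^{-1}u\|_X\lesssim\|u\|_X$. Since
\[
z=-i\rho^{-1}\kappa,\qquad N(z)=\rho^{-1}\psi_l\,\overline z\,\psi_l,
\]
the estimates \eqref{ezX} follow from Proposition~\ref{prop:main} and \eqref{ealg}.

For \eqref{eflat}, let $L_j=e^{it\Delta}x_je^{-it\Delta}=x_j+2it\partial_j=J_j+2tA_j$. It suffices to bound the $L^2$ norm of
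\[
L_j^2u=J_j^2u+4tA_jJ_ju+4t^2A_j^2u+4it^2(\partial_jA_j)u .
\]
Recall that $A_j=-\Im(\overline z\psi_j)$. By \eqref{eKS} and \eqref{eprod2},
\[
\|A_j\|_\infty\le\|z\|_\infty\|\psi_j\|_\infty\lesssim t^{-2},\qquad 2t\|\partial_jA_j\|_2\le\|z\|_\infty\|\psi_j\|_X+\|z\|_X\|\psi_j\|_\infty\lesssim t^{-1}.
\]
The first bound handles the second and third terms. The last term is at most $4t^2\|\partial_jA_j\|_2\|u\|_\infty\lesssim\|u\|_X$, again by \eqref{eKS}.
\end{proof}

\subsection{Construction of the scattering state}\label{sec:state}

\begin{proposition}\label{prop:profile}
Let $\phi_0$ be any map satisfying \eqref{ini}. For $t'\ge t\ge1$,
\begin{align}
\|z(t)\|_\infty+\|\nabla z(t)\|_\infty&\lesssim\epsilon_0t^{-1},\label{ep1}\\
\|g(t)\|_{H^{1+\epsilon}}+\|\langle x\rangle^2g(t)\|_2&\lesssim\epsilon_0,\label{ep2}\\
\|g(t')-g(t)\|_{H^\epsilon}+\|\langle x\rangle^2(g(t')-g(t))\|_2&\lesssim\epsilon_0^3t^{-1}.\label{ep3}
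\end{align}
\end{proposition}

\begin{proof}
Assume first that the solution is regular. Since $|z|\le|\kappa|$ and $|\partial_jz|\le|\psi_j|$, the estimate \eqref{ep1} follows from \eqref{eKS} and Proposition~\ref{prop:main}. The estimate \eqref{ep2} follows from \eqref{ezsob} and Lemma~\ref{lem:z}.

The nonlinearity $N(z)$ is a smooth function of $(z,\nabla z)$ vanishing to third order at the origin. Hence \eqref{ecomp}, \eqref{ep1}, and \eqref{ezsob} give $\|N(z)\|_{H^\epsilon}\lesssim\epsilon_0^3t^{-2}$. Since $\partial_tg=-2ie^{-it\Delta}N(z)$, this bound and Lemma~\ref{lem:z} show that
\[
\|\partial_tg\|_{H^\epsilon}+\|\langle x\rangle^2\partial_tg\|_2\lesssim\epsilon_0^3t^{-2}.
\]
Integration in time gives \eqref{ep3}.

For general data, truncation and mollification produce $z_0^n\in C_c^\infty$ that satisfy \eqref{ezdata} uniformly in $n$ and converge to $z_0$ in $H^{1+\epsilon}$. Then $\Phi(z_0^n)-\phi_0\to0$ in $H^{1+\epsilon}$. By Theorem~\ref{thm:BIKT}, the corresponding regular solutions satisfy $z^n(t)\to z(t)$ in $L^2$ for every $t$. Each norm in \eqref{ep1}--\eqref{ep3} is lower semicontinuous under $L^2$ convergence, so the estimates pass to the limit.
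\end{proof}

By \eqref{ep3}, $g(t)$ has a limit $g_+$ in $H^\epsilon\cap\langle x\rangle^{-2}L^2$ as $t\to\infty$. By \eqref{ep2} and lower semicontinuity, $g_+$ satisfies \eqref{estate}. Let $G=e^{it\Delta}g_+$, so that $2z-G=e^{it\Delta}(g(t)-g_+)$. We let $t'\to\infty$ in \eqref{ep3} and use the dispersive estimate
\begin{equation}\label{edisp}
\|e^{it\Delta}h\|_\infty\lesssim t^{-1}\|h\|_1\lesssim t^{-1}\|\langle x\rangle^2h\|_2 .
\end{equation}
This gives
\begin{equation}\label{ezG}
\|2z-G\|_{H^\epsilon}\lesssim\epsilon_0^3t^{-1},\qquad\|2z-G\|_\infty\lesssim\epsilon_0^3t^{-2}.
\end{equation}

\subsection{Scattering and pointwise asymptotics of the map}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence, uniqueness, and \eqref{esob} were obtained in Section~\ref{sec:regular}, and \eqref{estate} was just proved. Since $|\nabla\phi|\le2|\nabla z|$ and $|\phi-Q|\le2|z|$, the decay \eqref{edecay} follows from \eqref{ep1}. By \eqref{einverse},
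\[
\phi-Q-\iota(G)=\iota(2z-G)+R(z).
\]
The function $R$ vanishes to second order at the origin. Hence \eqref{ecomp}, \eqref{ep1}, and \eqref{ezsob} give
\[
\|R(z)\|_{H^\epsilon}\lesssim\epsilon_0^2t^{-1},\qquad\|R(z)\|_\infty\lesssim\epsilon_0^2t^{-2}.
\]
Together with \eqref{ezG}, these bounds prove \eqref{escat} and \eqref{easym}.
\end{proof}

\subsection{Explicit stationary phase asymptotics}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By \eqref{ep1}, \eqref{estate}, and \eqref{edisp}, the functions $z$, $G$, and $G_0$ are all $O(\epsilon_0t^{-1})$. By \eqref{einverse}, the tangential part of $\phi$ is $\iota(2z)+O(|z|^3)$, and $Q\cdot\phi=1-\frac12|2z|^2+O(|z|^4)$. Replacing $2z$ by $G$ with the help of \eqref{ezG} gives \eqref{ecor1}.

The formula for the kernel of $e^{it\Delta}$ and the Cauchy--Schwarz inequality give
\[
\|G-G_0\|_\infty\lesssim t^{-1}\bigl\|(e^{\frac{i|y|^2}{4t}}-1)g_+\bigr\|_1\lesssim t^{-1}\bigl\|\min\{|y|^{-2},t^{-1}\}\bigr\|_2\,\bigl\||y|^2g_+\bigr\|_2\lesssim\epsilon_0t^{-\frac32}.
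\]
Thus \eqref{ecor2} follows from \eqref{ecor1}.
\end{proof}

\appendix

\section{Local estimates}\label{app:A}

Here we prove Proposition~\ref{prop:local}. Recall that $z\in C(\RR;H^\infty)$ by Theorem~\ref{thm:BIKT}.

\subsection{Persistence of rapid decay}

Fix $T>0$. The constants in this subsection may depend on $T$ and on the solution. Suppose that $\langle x\rangle^kz\in L^\infty([0,T];L^2)$ for some $k\geq0$, which is true for $k=0$. On each unit square $S$ we have
\[
\|\nabla^nz\|_{L^2(S)}\lesssim\|z\|_{L^2(S)}^{1-\frac nm}\|z\|_{H^m(S)}^{\frac nm},\qquad n<m .
\]
We take $m$ so large that $\frac{kn}m\le\frac12$ and sum over a tiling by H\"older's inequality. This shows that $\langle x\rangle^{k-\frac12}\nabla^nz\in L^\infty([0,T];L^2)$ for every $n$. For the bounded weight $\omega=\min\{\langle x\rangle,r\}^{k+\frac12}$, equation \eqref{ez} gives
\[
\frac{\mathrm d}{\mathrm dt}\|\omega z\|_2^2\lesssim\|\omega z\|_2\,\|\langle x\rangle^{k-\frac12}\nabla z\|_2+\|\nabla z\|_\infty^2\|\omega z\|_2^2
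\]
uniformly in $r$. Applying Gronwall's inequality and letting $r\to\infty$, we obtain the hypothesis with $k+\frac12$ in place of $k$. By induction, $z$ is bounded in $\mathcal S$ on $[0,T]$. Continuity in $H^\infty$ and equation \eqref{ez} then give $z\in C^\infty([0,T];\mathcal S)$.

\subsection{The $L_t^2L_x^\infty$ bound}

We use the following part of Bejenaru's local theorem.

\begin{theorem}[{\cite[Theorem~1]{B}}]\label{thm:B}
Let $s>1$, and let $z_0$ be sufficiently small in $H^s(\RR^2)$. Then \eqref{ez} has a solution $\tilde z\in C([0,1];H^s)$ with initial value $z_0$. It is the restriction to $[0,1]$ of a function whose norm in the Bourgain space $X^{s,\frac12,\infty}$ is $O(\|z_0\|_{H^s})$. In particular, on $[0,1]$,
\[
\tilde z=\sum_{k\geq0}\ \sum_{m=0}^{2k+2}z_{k,m},\qquad\|z_{k,m}\|_{L^2(\RR\times\RR^2)}\lesssim2^{-sk-\frac m2}\|z_0\|_{H^s},
\]
where the spacetime Fourier transform of $z_{k,m}$ is supported in the set where $|\xi|\lesssim2^k$ and $\bigl|\tau+|\xi|^2\bigr|\lesssim2^m$.
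\end{theorem}

In \cite{B} the equation is written for $\overline z$. The solution is constructed there in a space $Z^s$, with Lipschitz dependence on the data, and the norm of $Z^s$ dominates that of $X^{s,\frac12,\infty}$ by its definition \cite[Section~2]{B}.

Take $s=1+\epsilon$, $p=\frac4\epsilon$, and $\frac1q=\frac12-\frac1p$. Then $(q,p)$ is a Strichartz pair with $q>2$. We follow the usual transference argument; see \cite[Section~2.6]{T}. Taking the Fourier transform of $e^{-it\Delta}z_{k,m}$ in time, we write
\[
z_{k,m}(t)=\int_{|\lambda|\lesssim2^m}e^{it\lambda}e^{it\Delta}f_\lambda\,\mathrm d\lambda,\qquad\int\|f_\lambda\|_2^2\,\mathrm d\lambda\simeq\|z_{k,m}\|_{L_{t,x}^2}^2 .
\]
The Bernstein, Strichartz, and Cauchy--Schwarz inequalities give
\[
\|\nabla z_{k,m}\|_{L_t^qL_x^\infty}\lesssim2^{(1+\frac\epsilon2)k}\|z_{k,m}\|_{L_t^qL_x^p}\lesssim2^{(1+\frac\epsilon2)k}\,2^{\frac m2}\|z_{k,m}\|_{L_{t,x}^2}\lesssim2^{-\frac\epsilon2k}\epsilon_0 .
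\]
Since $\sum_k(2k+3)2^{-\frac\epsilon2k}<\infty$ and $q>2$, we obtain \eqref{elocal} for $\tilde z$.

\subsection{Identification of the two solutions}

It remains to check that $\tilde z=z$ on $[0,1]$. This follows from a weak-strong uniqueness argument of a standard kind; compare \cite{MZW,M}.

Let $\tilde\phi=\Phi(\tilde z)$, and let $\tilde z_\delta=\eta_\delta*\tilde z$ be a mollification in $x$. As $\delta\to0$, $\tilde z_\delta\to\tilde z$ in $C([0,1];H^1\cap L^\infty)$, and so $N(\tilde z_\delta)-\eta_\delta*N(\tilde z)\to0$ in $L_{t,x}^1$. Applying \eqref{echart} to $\tilde z_\delta$ and passing to the limit, we see that $\partial_t\tilde\phi=\partial_l(\tilde\phi\times\partial_l\tilde\phi)$ in the sense of distributions.

The difference $u=\phi-\tilde\phi$ therefore lies in $C([0,1];H^1)\cap C^1([0,1];H^{-1})$, and
\[
\frac{\mathrm d}{\mathrm dt}\|u\|_2^2=-2\int(\phi\times\partial_l\phi-\tilde\phi\times\partial_l\tilde\phi)\cdot\partial_lu\,\mathrm dx=2\int\det(u,\partial_l\phi,\partial_l\tilde\phi)\,\mathrm dx .
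\]
The components of $u$, $\partial_l\phi$, and $\partial_l\tilde\phi$ along $\phi$ are $\frac12|u|^2$, $0$, and $u\cdot\partial_l\tilde\phi$. Expanding the determinant along this direction gives
\[
\frac{\mathrm d}{\mathrm dt}\|u\|_2^2\lesssim\|\nabla\phi\|_\infty\|\nabla\tilde\phi\|_\infty\|u\|_2^2 .
\]
The coefficient is integrable on $[0,1]$ and $u(0)=0$, so $u=0$. This completes the proof of Proposition~\ref{prop:local}.

\begin{thebibliography}{99}

\bibitem{B} I.~Bejenaru, \emph{On Schr\"odinger maps}, Amer. J. Math. \textbf{130} (2008), 1033--1065. Numbering as in arXiv:math/0604255.

\bibitem{BIKT} I.~Bejenaru, A.~D. Ionescu, C.~E. Kenig, and D.~Tataru, \emph{Global Schr\"odinger maps in dimensions $d\geq2$: small data in the critical Sobolev spaces}, Ann. of Math. (2) \textbf{173} (2011), 1443--1506.

\bibitem{CSU} N.-H. Chang, J.~Shatah, and K.~Uhlenbeck, \emph{Schr\"odinger maps}, Comm. Pure Appl. Math. \textbf{53} (2000), 590--602.

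\bibitem{HN} N.~Hayashi and P.~I. Naumkin, \emph{Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations}, Amer. J. Math. \textbf{120} (1998), 369--389.

\bibitem{HZ} J.~Huang and L.~Zhao, \emph{Asymptotic behaviors of incompressible Schr\"odinger flow for small data in three dimensions}, arXiv:2105.00390.

\bibitem{IK} A.~D. Ionescu and C.~E. Kenig, \emph{Low-regularity Schr\"odinger maps}, Differential Integral Equations \textbf{19} (2006), 1271--1300.

\bibitem{K} S.~Klainerman, \emph{Uniform decay estimates and the Lorentz invariance of the classical wave equation}, Comm. Pure Appl. Math. \textbf{38} (1985), 321--332.

\bibitem{L2023} Z.~Li, \emph{Global Schr\"odinger map flows to K\"ahler manifolds with small data in critical Sobolev spaces: energy critical case}, J. Eur. Math. Soc. \textbf{25} (2023); arXiv:1811.10924.

\bibitem{L1D} Z.~Li, \emph{On long time dynamics of 1D Schr\"odinger map flows}, arXiv:2111.03999.

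\bibitem{LSZ} Z.~Li, X.~Sun, and L.~Zhao, \emph{Optimal decay and pointwise asymptotics for two dimensional Schr\"odinger maps}, arXiv:2611.37064.

\bibitem{MZW} L.~Ma, L.~Zhao, and J.~Wang, \emph{Uniqueness of Schr\"odinger flow via energy inequality}, arXiv:0810.2886.

\bibitem{M} H.~McGahagan, \emph{An approximation scheme for Schr\"odinger maps}, Comm. Partial Differential Equations \textbf{32} (2007), 375--400.

\bibitem{OP} S.-J. Oh and F.~Pusateri, \emph{Decay and scattering for the Chern--Simons--Schr\"odinger equations}, Int. Math. Res. Not. IMRN (2015), 13122--13147; arXiv:1311.2088.

\bibitem{SSB} P.-L. Sulem, C.~Sulem, and C.~Bardos, \emph{On the continuous limit for a system of classical spins}, Comm. Math. Phys. \textbf{107} (1986), 431--454.

\bibitem{T} T.~Tao, \emph{Nonlinear dispersive equations: local and global analysis}, CBMS Regional Conference Series in Mathematics \textbf{106}, American Mathematical Society, 2006.

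\end{thebibliography}

\end{document}
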